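\documentclass{llncs}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\cls}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\PsP}{\ensuremath{\mathsf{P}^{\#\mathsf{P}}}}
\newcommand{\Bit}{\cls{Bit}}
\newcommand{\Qubit}{\cls{Qubit}}
\newcommand{\Count}{\cls{Count}}
\newcommand{\Arith}{\cls{Arith}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Computation and the Reach of Time Travel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how an observer's computational power depends on her \emph{reach}, the distance she can travel into her own past along closed timelike curves (CTCs). Stannett showed that the hardness of NP forces reach to become finite, and left its growth open. We first give a growth bound in his setting, which is sharp if SAT is exponentially hard. We then adopt Deutsch's causal consistency, and characterise exactly what can be decided in polynomial time under every bound on the size of the individual CTCs. Recurring reach between a fixed constant and $O(\log t)$ yields precisely $\PsP$ when the CTCs carry bits. When they carry qubits it yields precisely unit-cost arithmetic with exponential sums, a class that contains PosSLP and lies in the counting hierarchy. The familiar answer, PSPACE, is recovered at reach $t^{\varepsilon}$. We also give a state-discrimination task for which qubits on CTCs are unconditionally exponentially faster than bits.
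\end{abstract}

\section{Introduction}
\label{sec:introduction}

General relativity admits spacetimes in which an observer can send messages into her own past along closed timelike curves (CTCs), and such messages can speed up computation. The opportunity need not be unlimited, however. Let $R^*(t)$ be the infimum of the times on her worldline that she can reach by setting off at time $t$. Stannett \cite{Sta11} argued that if NP-complete problems are hard, then $R^*(t)$ is finite for all large $t$. He left open the exact relationship between computation and the growth of $R^*$. That relationship is the subject of this paper.

Suppose first that the observer merely runs a program and sends back the result. A short argument then shows that the hardness of SAT at all large input lengths forces $R^*(t)$ to outgrow every power of $\log t$, and that under a standard assumption it forces nothing more (Theorem~\ref{thm:plain}).

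This argument does not cover an observer who reads a message before deciding what to send. For her we need a rule that resolves paradoxes, and we use Deutsch's \emph{causal consistency} \cite{Deu91}. Under this rule a single CTC is well understood. With polynomially many bits or qubits it gives \cls{PSPACE} \cite{AW09}. With one bit it gives $\cls{BPP}_{\mathrm{path}}$ to a classical computer and \cls{PP} to a quantum computer \cite{SY11}, and logarithmically many bits or qubits add nothing \cite{OS14,OS18}. Aaronson et al.\ \cite{ABC24} remark that they know of no natural CTC model in which qubits are fundamentally stronger than bits.

An observer of limited reach, however, may meet many short CTCs one after another. Bacon \cite{Bac04} showed that such a sequence solves \cls{NP} and $\#\cls{P}$ problems (see also \cite[Sect.~2.3]{AW09}), but we know of no earlier characterisation of its power, and no upper bound below \cls{PSPACE}.\footnote{The fixed-length CTCs chained together in \cite{SY11,SY12} overlap in time, and so amount to a long reach.} Our main result (Theorem~\ref{thm:main}) is an exact characterisation, for bits and for qubits, under every bound on the size of the CTCs. In terms of reach it reads as follows. The classes \Count\ and \Arith\ are defined, without reference to time travel, in Sect.~\ref{sec:tables}.

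\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l@{\quad}l@{\quad}l}
\hline
Recurring reach & CTCs carry bits & CTCs carry qubits\\
\hline
constant, up to $O(\log t)$ & $\PsP$ & $\Arith(1)\subseteq\cls{CH}$\\
$\ell(t)$ in between & $\bigcup_k\Count(\ell(n^k))$ & $\bigcup_k\Arith(\ell(n^k))$\\
$t^\varepsilon$ & \cls{PSPACE} & \cls{PSPACE}\\
\hline
\end{tabular}
\end{center}

The lower bounds rest on the loop in Fig.~\ref{fig:copy}, which copies an unknown state exactly and reports when it has done so. The same loop leads to an exponential separation between bits and qubits (Theorem~\ref{thm:separation}). We return to spacetime structure in Sect.~\ref{sec:discussion}.

\begin{figure}
\begin{itemize}\ttfamily
\item[0] receive a flag f and a store S from the future
\item[1] measure f and the herald h; perform at most one of 2a, 2b
\item[2a] if h=1, f=0: swap B with S; set f=1 and h=0
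\item[2b] if h=1, f=1: swap S with a blank block; set f=0
\item[3] send f and S back to step 0
\end{itemize}
\caption{The copying loop. Whenever it ends with $h=1$, the formerly blank block holds an exact, independent copy of the state of block $B$.}
\label{fig:copy}
\end{figure}

\section{CTC Computation with Limited Reach}
\label{sec:model}

\subsection{Episodes}

Let an observer $O$ follow a future-directed timelike worldline $X(t)$, $t\in\mathbb{R}$, parametrised by proper time, in a time-oriented spacetime. Write $p\ll q$ if a future-directed timelike path leads from $p$ to $q$. Following \cite{Sta11}, put
\[
 R(t)=\{s<t: X(t)\ll X(s)\},\qquad R^*(t)=\inf R(t),\qquad D^*(t)=t-R^*(t).
\]
We allow $R^*(t)=-\infty$, and set $R^*(t)=t$ when $R(t)$ is empty. Our first lemma is the usual decomposition of the chronology-violating set \cite[Sect.~6.4]{HE73}, restricted to one worldline.

\begin{lemma}
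\label{lem:episodes}
The times $t$ with $R(t)\neq\emptyset$ form a union of disjoint open intervals, called \emph{episodes}, such that $R(t)=(a,t)$ for every $t$ in an episode $(a,b)$. In particular, $R^*$ is non-decreasing.
\end{lemma}
\begin{proof}
Write $s\sim t$ if $X(s)\ll X(t)\ll X(s)$. This relation is symmetric and transitive, and its classes are open because $\ll$ is open. They are intervals, since $s<u<t$ and $s\sim t$ give $X(s)\ll X(u)\ll X(t)\ll X(s)$. Finally, for $s<t$ we have $s\in R(t)$ exactly when $s\sim t$.
\qed
\end{proof}

As in \cite{Sta11}, the computer moves with $O$, and she can recognise the paths that lead into her past. She uses this knowledge only for scheduling, and the paths only for carrying data. An input of length $n$ arrives at time $0$, and each computational step takes one second. Logarithms are to base $2$.

\subsection{Sending results back}

The statement $\cls{P}\neq\cls{NP}$ concerns Turing machines, so it constrains spacetime only when read as a physical assumption \cite{Aar05a}. We say that SAT is \emph{hard} for a class of procedures if none of them decides all instances of length $n$, within a polynomial deadline, for infinitely many $n$. (Instances may be padded to any greater length.)

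A \emph{plain} procedure, the kind used in \cite{Sta11}, runs a deterministic machine and then sends back its result. If the machine halts at time $t$, the result can be had before time $T$ exactly when $R^*(t)<T$. An episode unbounded above would therefore give every decidable problem a constant deadline. This is essentially Stannett's argument, and it needs only worst-case hardness. Hardness at all large lengths gives a rate.

\begin{theorem}
\label{thm:plain}
If SAT is hard for plain procedures, then for every $k$ we have $R^*(t)\geq(\log t)^k$ for all large $t$. The converse holds provided that, for some $\delta>0$, no Turing machine decides SAT in time $2^{n^\delta}$ at infinitely many lengths.
\end{theorem}
\begin{proof}
Suppose $R^*(t)<(\log t)^k$ for arbitrarily large $t$. For such a $t$ put $n=\lfloor\frac12\log t\rfloor$. Exhaustive search on instances of length $n$ halts by time $4^n\leq t$ when $n$ is large. Since $R^*$ is non-decreasing, its result is available before time $(2n+2)^k$, contradicting hardness.

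Conversely, suppose a plain procedure meets the deadline $n^j$ at infinitely many lengths, and take $k>j/\delta$. At those lengths its halting time $t$ is either below a constant or satisfies $(\log t)^k\leq R^*(t)<n^j$. Hence $t<2^{n^\delta}$ for large $n$, contrary to the proviso.
\qed
\end{proof}

\subsection{Causally consistent loops}

Now let $O$ run a circuit of NOT, CNOT, Toffoli and Hadamard gates on qubits initialised to $\ket0$. To ``measure'' a qubit is to copy it by CNOT to a fresh qubit, which is then left unchanged.

A \emph{loop} is a subcircuit $U$ that also acts on a register $C$ of its own, which is sent from the end of $U$ back to the start. Transmissions that overlap in time are treated as one loop. If $O$'s entire register is in state $\rho$, then Deutsch's rule says that Nature chooses a state $\sigma$ of $C$ with
\[
 \sigma=\Phi(\sigma):=\Tr_O\bigl[U(\rho\otimes\sigma)U^\dagger\bigr],
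\]
and that $O$ is left with $\Tr_C[U(\rho\otimes\sigma)U^\dagger]$. The loop \emph{carries bits} if $C$ is also measured on its way back. In that case $\sigma$ is a stationary distribution of a Markov chain.

The \emph{size} of a loop is its number $g$ of gates. We may assume that $C$ has at most $3g$ qubits. By Lemma~\ref{lem:episodes}, the loop can be run in precisely those episodes that are longer than $g$ seconds.

A \emph{protocol} is a circuit made of ordinary gates and successive loops, with one output bit. A language belongs to $\Qubit(w)$ if a polynomial-time algorithm turns each input of length $n$ into a protocol whose loops have size $O(w(n))$, and whose output is correct with probability at least $2/3$ however Nature chooses. The class $\Bit(w)$ is defined in the same way, with all loops carrying bits. The computer itself is quantum in both cases. Throughout, $w(n)\geq1$.

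\subsection{Table programs}
\label{sec:tables}

A \emph{table} of width $k$ is a function $v:\{0,1\}^k\to\mathbb{Z}$, and a \emph{scalar} is a table of width $0$. Every table also has a dummy address $*$, with $v(*)=1$. From earlier tables $u_1,\dots,u_d$ (repetitions and $d=0$ are allowed) we can form
\begin{equation}
\label{eq:F}
 F(y)=\sum_{z\in\{0,1\}^r}c(y,z)\prod_{j=1}^{d}u_j\bigl(a_j(y,z)\bigr).
\end{equation}
Here the coefficient $c\in\{-1,0,1\}$ and the addresses $a_j$, which may be $*$, are computed by Boolean circuits. Pointwise sums and products, matrix products and convolutions all have this form.

A \emph{table program} is a list of instructions, each defining a new table either as a \emph{sum}, $v=F$, or as a \emph{test}, $v(y)=[F(y)>0]\in\{0,1\}$. The last instruction is a scalar test, and gives the answer. The \emph{width} of the program is the largest width of its tables; it does not restrict $r$. The \emph{size} $s$ is the length of its description, and bounds $k$, $r$, $d$ and the number of instructions.

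A language belongs to $\Arith(w)$ if a polynomial-time algorithm turns each input of length $n$ into a program of width $O(w(n))$ with the correct answer. It belongs to $\Count(w)$ if, moreover, every instruction is a test.

Thus $\Arith(1)$ is exact integer arithmetic at unit cost, with comparisons and exponential sums. It contains PosSLP, the problem of deciding whether a straight-line program over $0,1,+,-,\times$ has positive output \cite{ABKM09}. The class \Count\ has the following more familiar description. Recall that a \cls{GapP} function is a difference of two $\#\cls{P}$ functions.

\begin{lemma}
\label{lem:round}
Consider a polynomial-time algorithm with argument $y\in\{0,1\}^k$. Suppose it may read earlier $0/1$ tables, and may evaluate \cls{GapP} functions that also read those tables. Then its output bits can be tabulated by polynomially many tests of width $k$.
\end{lemma}
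\begin{proof}
Binary search reduces each evaluation to sign queries. The answer to the $j$th query, as a function of $y$, is a single test. Its summand reconstructs the query from the earlier answers, and follows one path of the \cls{GapP} machine. Whenever it needs a table entry $u(a)$, it guesses a value $b$ and includes the factor $(1-b)+(2b-1)u(a)$, which is $1$ for a right guess and $0$ for a wrong one. Expanding these factors with further summation bits, and using $*$ for tables not being read, gives the form \eqref{eq:F}. The output bits are obtained likewise.
\qed
\end{proof}

We call such a tabulation a \emph{round}.

\begin{lemma}
\label{lem:reciprocal}
Allow programs the further instruction $v(y)=1/u(y)$, for tables $u$ with positive entries. Such a program can be converted in polynomial time into an ordinary program of the same width, which holds each table as an integer table over a positive scalar denominator. The conversion introduces no tests and no negative coefficients.
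\end{lemma}
\begin{proof}
If $u_j=\nu_j/D_j$ in \eqref{eq:F}, use the denominator $\prod_jD_j$. In the numerator, the $j$th factor becomes $\nu_j(a_j)$ when $a_j\neq *$, and $D_j$ otherwise. Tests are applied to numerators.

To invert a table $u=\nu/D$ of width $k$, let $y^{(j)}$ be $y$ with its $j$th bit flipped. Put $P_0=\nu$, $Q_0=1$, and
\[
 P_j(y)=P_{j-1}(y)P_{j-1}(y^{(j)}),\qquad Q_j(y)=Q_{j-1}(y)P_{j-1}(y^{(j)}).
\]
Then $P_j=\nu Q_j$, and $P_k$ is the product of all the entries of $\nu$. So $1/u(y)=DQ_k(y)/P_k$, with a denominator independent of $y$.
\qed
\end{proof}

\section{Bits and Qubits on CTCs}
\label{sec:main}

We compare protocols with programs in four stages. We remove the tests from a program, and then show how CTCs can run what remains. In the other direction we simulate loops by programs, first for qubits and then for bits.

\subsection{From programs to protocols}

\subsubsection{Removal of tests.}
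We replace tests by rational approximations, an idea used for \cls{PP} by Beigel, Reingold and Spielman \cite{BRS95}. Our first approximation is a form of the scaled Newton iteration for the sign function \cite[Ch.~5]{Hig08}. For ordinary straight-line programs, a reduction of adaptive sign tests to a single test is credited to Meiburg in \cite{SP26}.

\begin{lemma}
\label{lem:notests}
A program can be converted in polynomial time into a list of sums, of the same width, ending in scalars $Y\geq0$ and $Z>0$. These satisfy $Y\geq2Z$ if the answer is $1$, and $Z\geq2Y$ otherwise. If the program consists only of tests, the new coefficients can all be taken in $\{0,1\}$.
\end{lemma}
\begin{proof}
It suffices to approximate the answer within $1/4$ using sums and reciprocals. Lemma~\ref{lem:reciprocal} then expresses the approximation as $\nu/D$, and we take $Y=4\nu^2$ and $Z=D^2$.

\emph{General programs.} If earlier entries are bounded in modulus by $M\geq2$, then $|F|\leq2^sM^s\leq M^{2s}$. So all entries and all values of $F$ are bounded by $2^\lambda$, where $\lambda=(2s)^s$. Errors of at most $\delta\leq1$ in earlier tables change $F$ by at most $2^ss(2^\lambda+1)^s\delta\leq L\delta$, where $L=2^{s(\lambda+3)}$. Put $\eta=L^{-s}/4$. By induction, every error stays at most $1/4$, provided that we can compute $[F>0]$ within $\eta$ from any $\tilde F$ with $|\tilde F-F|\leq1/4$.

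Obtain the constants $\gamma_j=2^{-2^j}$ by repeated squaring. Put $J=\lceil\log(\lambda+2)\rceil$ and $u=\gamma_J(2\tilde F-1)$. Since $F$ is an integer, $u$ is positive exactly when $F$ is, and $\gamma_{J+1}\leq|u|\leq1$. For $j=J,\dots,0$ in turn, apply
\[
 u\mapsto\frac{2\gamma_ju}{\gamma_j^2+u^2}.
\]
This preserves the sign. If $\gamma_{j+1}\leq|u|\leq1$, then $\tau=|u|/\gamma_j$ lies in $[\gamma_j,1/\gamma_j]$, so the new modulus $2/(\tau+1/\tau)$ lies in $[\gamma_j,1]$. We therefore end with $1/2\leq|u|\leq1$.

Next apply $u\mapsto2u/(1+u^2)$ a total of $K=\lceil\log\log(1/\eta)\rceil$ times. Each application squares $(1-|u|)/(1+|u|)$, which is initially at most $1/3$. Then $(1+u)/2$ is within $3^{-2^K}\leq\eta$ of $[F>0]$. Both $J$ and $K$ are polynomial in $s$.

\emph{Programs of tests.} We maintain approximations in $[0,1]$ with error at most $\eta=2^{-2s-3}$. Split $F=F^+-F^-$ according to the sign of $c$. The computed values $\tilde F^\pm$ have error at most $2^ss\eta\leq1/8$. Put $p=\tilde F^++1$ and $q=\tilde F^-+3/2$. Then $p-q\geq1/4$ if $F>0$, and $q-p\geq1/4$ otherwise. Both numbers are at most $2^{s+1}$, so the larger exceeds the smaller by a factor of at least $1+2^{-s-3}$. With $E=2^{3s+5}$, the number $p^E/(p^E+q^E)$ is therefore within $2^{-2^{2s+2}}\leq\eta$ of $[F>0]$. It is computed by repeated squaring and one reciprocal, without subtraction.
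\qed
\end{proof}

\subsubsection{Construction of the protocol.}
The observer keeps a classical bit $h$, the \emph{herald}, which is initially $1$. The \emph{heralded state} is the state of her working qubits conditional on $h=1$. She \emph{postselects} on a measurement outcome by setting $h=0$ whenever it fails to occur. The probability $q$ that $h=1$ will become tiny, and we need only that it stays positive.

A loop carrying one bit turns a heralded answer into an actual one \cite{SY11}. This \emph{read-out loop} copies the arriving bit to the output. If $h=1$ it sends back the measured answer, and otherwise it sends back the bit it received. If the heralded answer has distribution $\beta$, consistency requires $\sigma=(1-q)\sigma+q\beta$, so the output has distribution $\beta$.

CTCs are known to clone arbitrary states approximately \cite{BWW13}. We need exact copies from loops of bounded size, and the herald makes this possible.

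\begin{lemma}
\label{lem:copy}
Let $q>0$, let $\rho$ be the heralded state, and let $\beta$ be its marginal on a block $B$ of $k\geq1$ qubits. The loop of Fig.~\ref{fig:copy} has size $O(k)$ and a unique consistent state. It halves $q$ and changes the heralded state to $\rho\otimes\beta$. If $\beta$ is diagonal, the same holds when the loop carries bits.
\end{lemma}
\begin{proof}
The loop consists of $O(k)$ swaps and flips, controlled by the recorded values of $h$ and $f$. Since $f$ is measured, a consistent state has the form $\ket0\bra0\otimes\sigma_0+\ket1\bra1\otimes\sigma_1$. Consistency reads
\[
 \sigma_1=(1-q)\sigma_1+q\Tr(\sigma_0)\,\beta,\qquad
 \sigma_0=(1-q)\sigma_0+q\Tr(\sigma_1)\,\ket{0^k}\bra{0^k}.
\]
As $q>0$, the two traces are equal, so $\sigma_1=\beta/2$ and $\sigma_0=\ket{0^k}\bra{0^k}/2$. The herald survives only in step 2b. That step has probability $q/2$, leaves $\rho$ untouched, and delivers the independent state $\beta$ from the store. When $\beta$ is diagonal, measuring the store does not alter these equations on diagonal states.
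\qed
\end{proof}

Fix a constant $c_0$ that bounds the sizes of the read-out loop and of the copying loop for $k=1$.

\begin{lemma}
\label{lem:lower}
$\Arith(w)\subseteq\Qubit(w)$ and $\Count(w)\subseteq\Bit(w)$. The second inclusion needs only a classical computer with fair coins. Programs of width $0$ need only loops of size at most $c_0$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:notests}. We store numbers as ratios of amplitudes, in the manner of \cite{Aar05b}. A table $v$ of width $k$ is represented on $k+1$ qubits by the unnormalised vector
\[
 \ket v=\ket{*}+\sum_yv(y)\ket y,
\]
where $*$ is coded as $0^{k+1}$ and $y$ as $1y$. We keep the heralded state equal to the product of the vectors for the tables computed so far.

To evaluate \eqref{eq:F}, extend it to all codes by setting $c(*,z)=[z=0^r]$ and $a_j(*,z)=*$, with $c=0$ on unused codes. Then proceed as follows, uncomputing all workspace.
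\begin{enumerate}
\item Obtain fresh copies of $\ket{u_1},\dots,\ket{u_d}$ by Lemma~\ref{lem:copy}.
\item Prepare the uniform superposition of all pairs $\ket{y,z}$.
\item For each $j$, XOR $a_j(y,z)$ into the $j$th copy and postselect on the result being zero. This multiplies the amplitude of $\ket{y,z}$ by $u_j(a_j(y,z))$.
\item Postselect on $c(y,z)\neq0$, and apply the phase $c(y,z)$.
\item Apply Hadamard gates to $z$, and postselect on $z=0^r$.
\end{enumerate}
The result is proportional to $\ket F$. Its amplitude at $*$ is non-zero, so $q$ stays positive. Only the first step uses loops, and these have size $O(w)$.

At the end $O$ holds $(\ket0+Y\ket1)(\ket0+Z\ket1)$. She postselects on the two bits being different, and reads out the first. It equals $1$ with probability $Y^2/(Y^2+Z^2)$, as required.

If all coefficients lie in $\{0,1\}$, read the coordinates of $\ket v$ as unnormalised probabilities instead. Use fair coins in step 2, and simply discard $z$ in step 5. The same calculation applies, every state is diagonal, and the final probability is $Y/(Y+Z)$.
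\qed
\end{proof}

\subsection{From protocols to programs}

A protocol is correct for every choice made by Nature, so a simulation may make its own choices. Once states $\sigma_1,\dots,\sigma_{i-1}$ have been chosen for the earlier loops, the protocol up to loop $i$ is an ordinary circuit acting on $\ket{0\cdots0}\bra{0\cdots0}\otimes\sigma_1\otimes\dots\otimes\sigma_{i-1}$. We therefore compute the $\sigma_i$ in order.

\subsubsection{Simulation of qubit loops.}
As in \cite{AW09} we project onto the fixed points of a channel. We compute the projection from traces of powers, following Csanky \cite{Csa76}.

\begin{lemma}
\label{lem:qubit-upper}
$\Qubit(w)\subseteq\Arith(w)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:reciprocal} we may use rational tables. Suppose $\sigma_1,\dots,\sigma_{i-1}$ are rational and have been tabulated. Let $M$ be the $N\times N$ matrix of the channel $\Phi$ of loop $i$, in the basis of matrix units, so that $N=2^{O(w)}$. Expand an entry of $M$ over pairs of computational paths. Each term is $0$ or $\pm2^{-H}$ times a product of one entry from each earlier $\sigma_j$, where $H$ counts the Hadamard gates so far. So one sum tabulates $2^HM$.

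The powers of a channel are bounded. Hence the eigenvalues of $M$ on the unit circle are semisimple, and the averages $\frac1m\sum_{j<m}M^j$ converge to the spectral projection $\Pi$ for the eigenvalue $1$. Thus $\Pi$ is a channel and $M\Pi=\Pi$. We choose $\sigma_i=\Pi(\ket{0\cdots0}\bra{0\cdots0})$.

Put $W=I-M$ and $\det(I+xW)=\sum_je_jx^j$. The largest $r$ with $e_r\neq0$ is the number of non-zero eigenvalues $\mu$ of $W$, counted with multiplicity. Then
\begin{equation}
\label{eq:Pi}
 \Pi=\prod_{\mu\neq0}(I-W/\mu)=\frac1{e_r}\sum_{j=0}^re_{r-j}(-W)^j,
\end{equation}
because the product fixes $\ker W$ and annihilates the other generalised eigenspaces. The coefficients satisfy
\[
 \sum_je_jx^j\equiv\sum_{j=0}^N\frac{g(x)^j}{j!}\pmod{x^{N+1}},
 \qquad g(x)=\sum_{j=1}^N\frac{(-1)^{j-1}\Tr(W^j)}{j}\,x^j .
\]
The table of all powers $W^j$, $j\leq N$, takes $O(\log N)$ sums, since constantly many sums double the range of $j$. Doubling likewise tabulates the truncated powers $g^j$, and the factorials (by doubling the number of consecutive factors). This gives the $e_j$. Testing $\sum_{j'\geq j}e_{j'}^2$ gives the table $[j\leq r]$, and hence the table $[j=r]$. We can now evaluate \eqref{eq:Pi}, using $1/e_r=e_r/e_r^2$.

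All these tables have width $O(\log N)=O(w)$. After the last loop, one more path sum gives the acceptance probability, which we compare with $1/2$.
\qed
\end{proof}

\subsubsection{Simulation of bit loops.}
Exact probabilities can have exponentially many digits, whereas a round produces only polynomially many bits per entry. We must therefore round off, and avoid cancellation. We use subtraction-free elimination of states \cite{GTH85,Mey89}. To keep the number of rounds polynomial we eliminate many states at once, choosing them by a device of Cole and Vishkin \cite{CV86}.

Call two non-negative numbers \emph{$\delta$-close} if each is at most $e^\delta$ times the other. An approximation has \emph{error} at most $\delta$ if it is $\delta$-close to the true value. In particular, it vanishes exactly when the true value does.

\begin{lemma}
\label{lem:bit-upper}
$\Bit(w)\subseteq\Count(w)$.
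\end{lemma}
\begin{proof}
Let $s\geq4$ bound the size of the protocol. We store non-negative numbers in floating point, with a binary exponent and a mantissa in $[1,2)$ of $b+O(1)$ bits. The polynomial $b$ is chosen at the end.

\emph{Sums.} One round can tabulate sums $\sum_zg(z)\tau(z)$, where $g$ is a non-negative \cls{GapP} function and $\tau(z)$ is a product of at most $s$ stored numbers or their reciprocals. Compute each $\tau(z)$ in floating point, with guard digits. Find the largest exponent $e$ of $\tau(z)$ among the non-zero terms by binary search. Each step of this search is a \cls{GapP} sign query, because the $g(z)$ cannot cancel. Drop the terms with larger exponent, all of which vanish. Round each remaining $\tau(z)/2^e$ to polynomially many binary places, and evaluate the resulting \cls{GapP} sum.

The scaled sum is at least $1$ unless it is zero, so enough places make the rounding error at most $2^{-b}$. Nothing is subtracted. Hence inputs with error at most $\delta$, where $\delta\geq2^{-b}$, give outputs with error at most $(s+1)\delta$.

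\emph{The chain.} Let $\pi_1,\dots,\pi_{i-1}$ be the distributions already chosen. Loop $i$ has $N=2^k$ states, where $k=O(w)$, and its transition probabilities are
\begin{equation}
\label{eq:K}
 K(u,v)=\sum_{y_1,\dots,y_{i-1}}\Pr[v\mid u,y_1,\dots,y_{i-1}]\prod_{j<i}\pi_j(y_j).
\end{equation}
The conditional probability is that of an ordinary quantum circuit. By the path expansion above it is a non-negative \cls{GapP} function divided by a known power of $2$. So one round approximates $K$, and finds its zero entries exactly.

By $k$ Boolean squarings we tabulate reachability, and then select the closed communicating class $V$ containing the least recurrent state. We choose $\pi_i$ to be the stationary distribution supported on $V$. For $u,v\in V$ put $\kappa(u,v)=K(u,v)$ if $u\neq v$, put $\kappa(u,u)=0$, and let $d(u)=\sum_v\kappa(u,v)$. Up to scale, $\pi_i$ is the unique positive solution $x$ of
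\begin{equation}
\label{eq:balance}
 x(v)d(v)=\sum_{u\in V}x(u)\kappa(u,v)\qquad(v\in V).
\end{equation}
We solve this for any irreducible non-negative $\kappa$ with zero diagonal. Assume for now that all errors are below $1/10$.

\emph{Choosing states.} Suppose $|V|\geq2$. Let $\varphi(u)$ maximise the stored value of $\kappa(u,\cdot)$. Then $\varphi(u)\neq u$, and the true values satisfy $\kappa(u,\varphi(u))\geq d(u)/(2N)$. Label $u$ by the first bit position at which it differs from $\varphi(u)$, together with its own bit in that position. Let $T$ be a largest set of states sharing a label. Then $|T|\geq|V|/(2k)$, and $\varphi$ maps $T$ into $V'=V\setminus T$.

\emph{Eliminating them.} For $t,t'\in T$ put $Q(t,t')=\kappa(t,t')/d(t)$. The row sums of $Q$ are at most $1-1/(2N)$, so $G=\sum_{j\geq0}Q^j$ has entries at most $2N$. Solving \eqref{eq:balance} on $T$ gives
\begin{equation}
\label{eq:back}
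 x(t')=\frac1{d(t')}\sum_{u\in V'}\sum_{t\in T}x(u)\kappa(u,t)G(t,t')\qquad(t'\in T).
\end{equation}
Substitution gives $x(v)d(v)=\sum_{u\in V'}x(u)\kappa'(u,v)$ for $v\in V'$, where
\[
 \kappa'(u,v)=\kappa(u,v)+\sum_{t,t'\in T}\kappa(u,t)\,G(t,t')\,\frac{\kappa(t',v)}{d(t')}.
\]
The chain with jump probabilities $\kappa(u,v)/d(u)$ leaves $T$ with certainty, so $\sum_{v\in V'}\kappa'(u,v)=d(u)$. We may therefore delete the diagonal of $\kappa'$, and obtain a system of the form \eqref{eq:balance} on $V'$. It is irreducible, because every passage through $T$ has become an edge. Its row sums are computed afresh by addition.

After at most $2k^2$ such phases one state remains. Give it the value $1$, recover the other values by \eqref{eq:back}, and normalise.

\emph{Computing $G$.} We need a small error in every entry of $G$, however tiny that entry is. For $u,t,v\in T$, let $\theta$ be the probability that the jump chain started at $u$ visits $t$ before leaving $T$. Then $G(u,t)=\theta G(t,t)$ and $G(u,v)\geq\theta G(t,v)$. Hence $G(u,t)G(t,v)\leq2NG(u,v)$. Summing over $t$ gives $G^2\leq2N^2G$ entrywise, and so
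\[
 \sum_{j\geq0}\binom{j+m}{m}Q^j=G^{m+1}\leq(2N^2)^mG .
\]
Take $m=b+1$, and let $J$ be the least power of $2$ with $J\geq4N^2m$. For $j\geq J$ the binomial coefficient is at least $(j/m)^m\geq(4N^2)^m$. Therefore $\sum_{j\geq J}Q^j\leq2^{-m}G$. It follows that
\[
 \sum_{j<J}Q^j=(I+Q)(I+Q^2)(I+Q^4)\cdots(I+Q^{J/2})
\]
approximates $G$ with error at most $2^{-b}$. This product takes $O(k+\log b)$ rounds.

\emph{Precision.} The whole simulation, including a final sum like \eqref{eq:K} for the acceptance probability, takes at most $p(n)\log b$ rounds, where the polynomial $p$ does not depend on $b$. Allowing for the truncations, every error is at most $(s+2)^{p(n)\log b}\,2^{-b}$. A large enough polynomial $b$ makes this less than $1/10$. That justifies our assumption, by induction on the rounds, and also separates $2/3$ from $1/3$.

Each round multiplies the largest modulus of an exponent by at most $s$ and adds a polynomial, so exponents have polynomially many bits. All tables have width $O(w)$, and Lemma~\ref{lem:round} completes the proof.
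\qed
\end{proof}

\subsection{The power of successive CTCs}

\begin{theorem}
\label{thm:main}
For every function $w\geq1$,
\[
 \Bit(w)=\Count(w)\qquad\text{and}\qquad\Qubit(w)=\Arith(w).
\]
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:lower}, \ref{lem:qubit-upper} and~\ref{lem:bit-upper}.
\qed
\end{proof}

Write $\cls{CH}=\cls{PP}\cup\cls{PP}^{\cls{PP}}\cup\cdots$ for the counting hierarchy.

\begin{corollary}
\label{cor:classes}
If $w=O(\log n)$, then $\Bit(w)=\PsP$ and $\Qubit(w)=\Arith(1)\subseteq\cls{CH}$, and loops of size at most $c_0$ suffice for both classes. Moreover,
\[
 \textstyle\bigcup_k\Bit(n^k)=\bigcup_k\Qubit(n^k)=\cls{PSPACE}.
\]
\end{corollary}
\begin{proof}
A table of width $O(\log n)$ can be split into polynomially many scalars. A factor $u(a)$ becomes a product over these scalars, in which all but the addressed one are read at $*$. So width $0$ suffices, and Lemma~\ref{lem:lower} gives the claim about $c_0$. Each scalar test on earlier bits is a \cls{PP} query, so $\Count(1)\subseteq\PsP$. Lemma~\ref{lem:round} gives the reverse inclusion.

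For $\Arith(1)$, Lemma~\ref{lem:notests} leaves us to find the sign of the non-zero integer $Y-Z$. It is computed by scalar sums, and has modulus at most $2^\lambda$ for some $\lambda=2^{\mathrm{poly}(n)}$. Its residue modulo a prime of polynomial length can be found in polynomial time with one \cls{GapP} evaluation per instruction. We now argue as in \cite{ABKM09}. Conversion from Chinese remainder representation to binary is in Dlogtime-uniform $\cls{TC}^0$ \cite{HAB02}. On an exponentially long input, each of the constantly many layers of such a circuit costs one level of \cls{CH}. So the bits of $Y-Z+2^{\lambda+1}$, and hence the sign, are computable in \cls{CH}.

For arbitrary width, the tables have exponentially many entries of exponential length. Multiplication and iterated addition are in uniform \cls{NC}, so the program becomes a uniform Boolean circuit of polynomial depth. Such a circuit can be evaluated in polynomial space \cite{Bor77}. Conversely, a single polynomial-size loop carrying bits decides any language in \cls{PSPACE} \cite{AW09}.
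\qed
\end{proof}

\subsection{Are qubits stronger than bits?}

If $\Bit(1)=\Qubit(1)$, then PosSLP lies in \PsP. The best upper bound we know for PosSLP is $\cls{BPP}^{\cls{PP}}\cap\cls{P}^{\cls{NP}^{\cls{PP}}}$, given in a recent preprint \cite{Mei26}. On the other hand, a proof that $\Bit(1)\neq\Qubit(1)$ would separate \PsP\ from \cls{PSPACE}. We do not settle this question for languages.

For quantum inputs we can settle it. A CTC can distinguish any two distinct pure states if it may use gates tailored to them \cite{BHW09}. With our fixed gate set, the cost depends on what the CTC carries.

\begin{theorem}
\label{thm:separation}
Let $\epsilon=2^{-2^n}$, and give $O$ one qubit in a state proportional to $\ket0\pm\epsilon\ket1$. She can find the sign with certainty using $O(n)$ gates in all, with qubit loops of size at most $c_0$. Any protocol that finds it with probability at least $2/3$ using bit loops, of whatever sizes, has more than $(2^n-4)/5$ gates.
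\end{theorem}
\begin{proof}
The input is the vector $\ket u$ for the scalar $u=\pm\epsilon$, and the construction in Lemma~\ref{lem:lower} works equally for real entries. Compute $E=2^{2^n}$ by $n$ squarings, and put $Y=1+Eu$ and $Z=1-Eu$. Then $(Y,Z)$ is $(2,0)$ or $(0,2)$, so the read-out is certain. Each of the $O(n)$ instructions takes constantly many gates.

Now consider a protocol with $g$ gates whose loops carry bits. We may assume $\tau=2^{g+1}\epsilon\leq1/2$, since otherwise the bound holds already. Fix the bits arriving in the loops. Any measurement outcome then has probability
\[
 \frac{\alpha\pm\beta\epsilon+\gamma\epsilon^2}{1+\epsilon^2},
\]
where $\alpha,\gamma\in[0,1]$, $|\beta|\leq2\sqrt{\alpha\gamma}$, and $\alpha$ is an integer multiple of $2^{-g}$. If $\alpha=0$ the two probabilities are equal. Otherwise their ratio is at most $(1+\tau)/(1-\tau)\leq e^{4\tau}$. In either case they are $\Delta_0$-close, where $\Delta_0=2^{g+3}\epsilon$.

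Let $\Delta_{i-1}$ be the sum of $\Delta_0$ and the closeness bounds already obtained for $\pi_1,\dots,\pi_{i-1}$ in the two runs. By \eqref{eq:K}, the two chains of loop $i$ are entrywise $\Delta_{i-1}$-close. They therefore have the same closed classes, and we let Nature use the same class in both runs.

By the Markov chain tree theorem \cite{AT89}, the stationary probability of a state is proportional to the sum, over spanning trees directed towards it, of the product of the transition probabilities on the edges. If the loop has $N_i$ states, each tree has at most $N_i-1$ edges. So the two distributions $\pi_i$ are $2(N_i-1)\Delta_{i-1}$-close, and $\Delta_i\leq2N_i\Delta_{i-1}$.

There are at most $g$ loops, carrying at most $3g$ bits in all, so $\prod_i2N_i\leq2^{4g}$. The two acceptance probabilities are thus $2^{5g+3}\epsilon$-close. Their ratio is at least $2$, whence $2^{5g+3}\epsilon\geq\ln2>1/2$, and $5g+4>2^n$.
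\qed
\end{proof}

\section{Discussion}
\label{sec:discussion}

We have assumed exact gates, and applied Deutsch's rule to the whole of $O$'s state for each fixed input, as Bacon does. Both assumptions matter: our protocols rely on doubly exponentially small probabilities, and the use of Deutsch's nonlinearity for computation is disputed in \cite{BLSS09}. Theorem~\ref{thm:plain} needs neither assumption. With these qualifications, we can translate our results back into statements about $R^*$.

\subsection{The growth of $R^*$}

Let $\ell\geq c_0$ be a non-decreasing function. Say that $O$ has \emph{recurring reach} $\ell$ if there is a constant $a$ such that, for all large $t$,
\begin{itemize}
\item $R^*(t)\geq t-a\,\ell(t)$, and
\item the interval $[t,t^a]$ contains at least $t$ episodes longer than $\ell(t)$.
\end{itemize}
Her \emph{power} is the class of languages decided by protocols that she can construct and complete in polynomial proper time.

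\begin{corollary}
\label{cor:reach}
Suppose $O$ has recurring reach $\ell$.
\begin{enumerate}
\item If $\ell(t)=O(\log t)$, her power is \PsP\ with bits and $\Arith(1)$ with qubits.
\item If $\ell(t)/\log t$ is eventually non-decreasing, her power is $\bigcup_k\Count(\ell(n^k))$ with bits and $\bigcup_k\Arith(\ell(n^k))$ with qubits.
\item If $\ell(t)=t^\varepsilon$ for large $t$, where $0<\varepsilon<1$, both powers are \cls{PSPACE}.
\end{enumerate}
\end{corollary}
\begin{proof}
A loop ending at time $t$ has size at most $\min(t,D^*(t))$. So a protocol completed by time $n^k$ has loops of size $O(\ell(n^k))$.

Conversely, take a protocol with at most $p(n)$ gates. Choose $t=n^{O(1)}$ larger than both $p(n)(p(n)+3)$ and the time needed to construct the protocol, and such that $\ell(t)$ bounds the size of every loop. In case 1 this is possible because size $c_0$ suffices. In the other cases it is possible because $\ell(t^j)\geq j\ell(t)$ for $j\geq1$ and large $t$. Starting at time $t$, let $O$ wait for an episode longer than $\ell(t)$ before each loop. The ordinary gates preceding a loop overlap at most $p(n)+2$ such episodes, so she completes her last loop by time $t^a$.

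Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:classes}.
\qed
\end{proof}

\subsection{CTCs and the hardness of NP}

Under causal consistency, the hardness of SAT constrains $R^*$ far more tightly than in Theorem~\ref{thm:plain}. This needs no assumption of recurrence. It follows from the postselection argument of \cite{SY11}, once we notice that all the work can be done before the loop begins.

\begin{corollary}
\label{cor:hard}
If SAT is hard for $O$'s protocols, even just her classical ones, then $R^*(t)\geq t-c_0$ for all large $t$.
\end{corollary}
\begin{proof}
Given a formula of length $n$, toss a coin. On heads, choose a random assignment, set the answer to $1$, and postselect on the formula being satisfied. On tails, set the answer to $0$, and postselect on $n+1$ further coins all showing heads. The heralded answer is correct with probability at least $2/3$. Its preparation takes time at most $p(n)$, for some increasing polynomial $p$.

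Suppose $D^*(t)>c_0$ for arbitrarily large $t$. For each such $t$, choose $n$ with $p(n)\leq t-c_0<p(n+1)$. Then $O$ can run the read-out loop during $[t-c_0,t]$. She thereby meets the deadline $p(n+1)+c_0$ at infinitely many lengths, contradicting hardness.
\qed
\end{proof}

How, then, does computation constrain spacetime? If results can only be sent back, the hardness of SAT requires $R^*(t)$ to outgrow every power of $\log t$. Under causal consistency it requires $R^*(t)$ eventually to stay within an absolute constant of $t$. Between recurring reach $c_0$ and $O(\log t)$ the observer's power does not change at all, and it stays inside the counting hierarchy. Unless $\cls{CH}=\cls{PSPACE}$, therefore, no polynomial number of short CTCs can replace one long one. Whether short CTCs decide more languages with qubits than with bits is now exactly the question of whether $\Arith(1)\neq\PsP$, which we leave open.

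\end{document}
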